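# Exponentiable functors as geometric morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pullback along an exponentiable functor of ∞-categories, such as a cartesian or cocartesian fibration, preserves finite limits and small colimits. We prove the converse: every functor between slices of the ∞-category of ∞-categories with these two properties is pullback along an essentially unique exponentiable functor, up to passing to opposites. For $n\le\omega$ we show that the only endofunctors of $(\infty,n)$-categories with these properties are the dualities, which extends theorems of Toën and of Barwick and Schommer-Pries beyond autoequivalences. Finally, we classify the cylinder functors with these properties. For finite $n$ there is only the cartesian cylinder. For $n=\omega$ the others are exactly the Gray cylinder and its conjugates by dualities, which characterizes lax natural transformations by exactness alone.

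## 1. Introduction

A geometric morphism of topoi is an adjunction whose left adjoint preserves finite limits. Between slices of the ∞-topos of spaces, every such left adjoint is pullback along a unique map of spaces. The ∞-category $\mathsf{Cat}_1$ of ∞-categories is not a topos, and for $p\colon E\to B$ the pullback functor
$$p^*\colon \mathsf{Cat}_{1/B}\longrightarrow \mathsf{Cat}_{1/E}$$
need not have a right adjoint $\Pi_p$. When it does, $p$ is called *exponentiable*. These functors were characterized by Giraud [Gir] and Conduché [Con] for ordinary categories, and by Lurie [Lur, §B.3] and Ayala and Francis [AF] for ∞-categories. Riehl and Verity [RV] use oplax colimits to explain why cartesian and cocartesian fibrations are exponentiable. Higher-dimensional versions appear in [Lou24, AHM, GH].

Call a functor *geometric* if it preserves finite limits and small colimits. The results just cited produce geometric functors between slices, and they raise two questions.

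1. Does every geometric functor between slices of $\mathsf{Cat}_1$ come from an exponentiable functor?
2. Do new geometric functors appear for $(\infty,n)$-categories?

The answer to the first question is yes, once opposites are accounted for. No compatibility with natural transformations is assumed.

**3.2.2. Theorem.** *Every geometric functor $\mathsf{Cat}_{1/B}\to\mathsf{Cat}_{1/E}$ has the form*
$$X\longmapsto p_+^*X\ \sqcup\ p_-^*(X^{\mathrm{op}})$$
*for a decomposition $E=E_+\sqcup E_-$ and exponentiable functors $p_+\colon E_+\to B$ and $p_-\colon E_-\to B^{\mathrm{op}}$. The ∞-category of geometric functors is equivalent to the space of such data.*

One cannot argue fiber by fiber, because passing to the fiber over an object of $E$ need not preserve colimits. The statement is also false for strict categories (Example 3.2.4), so the proof must use Rezk's completeness condition.

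Toën [Toë] showed that the only autoequivalences of $\mathsf{Cat}_1$ are the identity and $(-)^{\mathrm{op}}$. Barwick and Schommer-Pries [BSP] showed that for finite $n$ the autoequivalences of the ∞-category $\mathsf{Cat}_n$ of $(\infty,n)$-categories are the dualities $D_\sigma$, which reverse the cells in a chosen set of dimensions. We show that invertibility can be replaced by exactness.

**4.2.3. Theorem.** *For $0\le n\le\omega$, the ∞-category of geometric endofunctors of $\mathsf{Cat}_n$ is equivalent to the set of dualities.*

New geometric functors do appear over the base $[1]$. A *left exact cylinder* is a geometric functor $G\colon\mathsf{Cat}_n\to\mathsf{Cat}_{n/[1]}$ whose two fibers are the identity. It defines a notion of transformation between functors $X\to Z$, namely a functor $GX\to Z$. The cartesian cylinder $[1]\times X$ gives natural transformations, and the Gray cylinder gives (op)lax ones.

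**5.3.2. Theorem.** *For finite $n$, every left exact cylinder on $\mathsf{Cat}_n$ is cartesian. On $\mathsf{Cat}_\omega$, the left exact cylinders are the cartesian cylinder and the conjugates of the Gray cylinder by dualities.*

The Gray cylinder is usually specified by extending an explicit formula from strict shapes [Cam, Lou24]. This theorem determines it, up to duality, without mentioning any shapes. It also shows that no form of laxness is compatible with finite limits in finite dimension.

Our method is to study the lattice $G[1]$, as in Joyal's theorem that simplicial sets classify linear intervals [MM, §VIII.8]. The use of the cocomposition $[1]\to[2]$ is in the spirit of Bergman's analysis of comonoids in monoids [BH]; see also [War] for intervals in general. The existence half of Theorem 5.3.2 is deduced from two theorems of Loubaton, stated in Recall 5.3.1. For $n\ge2$ we do not classify geometric functors over an arbitrary base. The analogue of Theorem 3.2.2 fails for $n=\omega$, and we leave it open for $2\le n<\omega$.

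In §2 we collect background and isolate the consequence of completeness that drives the arguments. Slices of $\mathsf{Cat}_1$ are treated in §3, endofunctors in §4, and cylinders in §5.

## 2. Background

We recall standard facts about higher categories in §2.1. In §2.2 we reduce the study of geometric functors on a slice to the absolute case, and in §2.3 we attach a lattice to each geometric functor.

### 2.1. Higher categories

**2.1.1. Recall (higher categories).** For $0\le n\le\omega$, let $\mathsf{Cat}_n$ be the ∞-category of complete Segal $\Theta_n$-spaces [Rez, BSP]. For $n=\omega$ this is the inductive notion of [Lou24], and we set $\omega-1=\omega$.

The ∞-category $\mathsf{Cat}_n$ is presentable and cartesian closed. It contains $\Theta_n$ as a dense full subcategory, where $\Theta_1=\Delta$ and $\Theta_\omega=\bigcup_k\Theta_k$. The inclusions $\mathsf{Cat}_k\subset\mathsf{Cat}_n$ preserve limits and colimits. For $n\geq1$, an object $X$ has hom-categories $X(x,y)\in\mathsf{Cat}_{n-1}$, and the hom-categories of a limit are the limits of the hom-categories. Every object of a colimit is isomorphic to one coming from a term of the diagram.

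The 0-truncated objects of $\mathsf{Cat}_n$ are the *gaunt* categories: strict $n$-categories whose only invertible cells are identities. They form an ordinary category. For $\sigma\in\{\pm\}^n$, the duality $D_\sigma$ reverses the $k$-cells for which $\sigma_k=-$. We write $\sigma'=(\sigma_2,\sigma_3,\dots)$.

**2.1.2. Recall (suspension).** For $Y\in\mathsf{Cat}_{n-1}$, the suspension $\Sigma Y$ has objects $0,1$, with $\Sigma Y(0,1)=Y$, with $\Sigma Y(1,0)=\emptyset$, and with trivial endomorphisms. Suspension is a fully faithful left adjoint into categories under $\{0,1\}$. As a functor to $\mathsf{Cat}_{n/[1]}$ it preserves limits, and its image consists of the objects with terminal fibers.

Each $\theta\in\Theta_{k+1}$ is an iterated pushout $\Sigma Y_1\vee\dots\vee\Sigma Y_r$ along endpoints, with $Y_i\in\Theta_k$ and $r\geq0$. We write $\iota_i\colon\Sigma Y_i\to\theta$ for the inclusions and $\rho_i\colon\theta\to\Sigma Y_i$ for the maps collapsing the other summands. The $\rho_i$ are jointly monic.

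**2.1.3. Recall (collages).** An object $X\in\mathsf{Cat}_{n/[1]}$ amounts to its fibers $X_0,X_1$ together with the bimodule $X(x,y)$, for $x\in X_0$ and $y\in X_1$. A functor out of $X$ amounts to a functor out of each fiber and a map of bimodules. Hence passing to either fiber preserves limits and colimits. The bimodule of a colimit is computed by extending the bimodule of each term along the colimit inclusions of the fibers and then taking the colimit.

### 2.2. Geometric functors

**2.2.1. Definition.** A functor between presentable ∞-categories is *geometric* if it preserves finite limits and small colimits.

Thus $p$ is exponentiable exactly when $p^*$ is geometric. The next lemma is the usual universal property of a slice.

**2.2.2. Lemma.** *Let $\mathcal D$ have finite limits. Left exact functors $F\colon\mathsf{Cat}_{n/B}\to\mathcal D$ are equivalent to pairs consisting of a left exact $G\colon\mathsf{Cat}_n\to\mathcal D$ and a map $s\colon1\to GB$. If $F$ preserves colimits, so does $G$.*

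*Proof.* Given $F$, put $G=F(B\times-)$ and let $s$ be the image of the diagonal of $B$. Given $(G,s)$, send $X\to B$ to the pullback of $GX\to GB$ along $s$. These constructions are inverse because $X$ is naturally the pullback of $B\times X\to B\times B$ along the diagonal. The last claim holds because $B\times-$ preserves colimits. ∎

**2.2.3. Observation (restriction to $\Theta_n$).** A geometric functor $G\colon\mathsf{Cat}_n\to\mathsf{Cat}_{n/E}$ is left Kan extended from $\Theta_n$. Natural transformations and isomorphisms between such functors may therefore be constructed on $\Theta_n$. Since $G$ preserves 0-truncated objects, its restriction to $\Theta_n$ lands in an ordinary category, so no higher coherences arise.

### 2.3. The interval of a geometric functor

Fix $n\ge1$ and a geometric functor $G\colon\mathsf{Cat}_n\to\mathsf{Cat}_{n/E}$.

**2.3.1. Definition.** The *interval* of $G$ is $I:=G[1]$. Since $[1]$ is a bounded distributive lattice object, $I$ is a 0-truncated bounded distributive lattice object over $E$. Its bounds are two sections $0,1\colon E\to I$.

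The ordinal $[k]$ is the subobject of $[1]^k$ defined by $x_1\ge\dots\ge x_k$. In these terms, each coordinate of a simplicial operator is a projection or a constant. The same description identifies $G[k]$ with a subobject of the fiber power $I^k$, naturally in $[k]$.

**2.3.2. Lemma.** *Each object of $E$ has exactly two lifts to $I$, given by the sections $0$ and $1$.*

*Proof.* The sections are disjoint because $G\emptyset=\emptyset$. Let $\delta\colon[1]\to[2]$ be the long edge, and let $x$ be an object of $I$. Since $G[2]=I\sqcup_EI$, the object $\delta x$ is isomorphic to an object of one of the two copies of $I$. The degeneracy $[2]\to[1]$ collapsing that copy is a retraction of $\delta$, and it sends that copy into one of the sections. ∎

We call this element of $\{0,1\}$ the *level* of an object of $I$. Completeness will enter only through the following lemma.

**2.3.3. Lemma.** *Let $Z$ be a left exact functor from finite sets to $\mathsf{Cat}_{n/E}$. If there is a homomorphism of bounded lattices $h\colon I\to Z\{0,1\}$ over $E$, then the two sections $0,1\colon E\to Z\{0,1\}$ agree.*

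*Proof.* The description of $[k]$ inside $[1]^k$ also describes the set $\{0,\dots,k\}$ inside $\{0,1\}^k$. So $h$ induces maps $h_k\colon G[k]\to Z\{0,\dots,k\}$, natural in $[k]\in\Delta$. Put
$$N_k=\mathrm{Map}_{/E}(G[k],Z\{0,1\}).$$
This is a levelwise discrete simplicial space, and it is a complete Segal space because $G$ preserves colimits.

Send an arbitrary function $g\colon\{0,\dots,k\}\to\{0,1\}$ to $Z(g)h_k\in N_k$. This defines a simplicial map from the nerve of the free-living isomorphism to $N$. Its two vertices are the two sections, so by completeness they are equal. ∎

## 3. Geometric functors between slices

In this section $n=1$, and $G\colon\mathsf{Cat}_1\to\mathsf{Cat}_{1/E}$ is geometric with interval $I$. In §3.1 we show that an arrow of $I$ over a given arrow of $E$ is determined by the levels of its endpoints. The classification follows in §3.2.

### 3.1. Lattices of lifts

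**3.1.1. Notation.** For an arrow $g$ of $E$, let $L_g$ be the set of lifts of $g$ to $I$. It is a bounded distributive lattice. Its bounds are the *constant* lifts, which we denote by $0$ and $1$ whichever arrow they lie over. The levels of the source and target define lattice homomorphisms $s,t\colon L_g\to\{0,1\}$. Since meet and join are functors, they satisfy the interchange laws
$$(y\circ x)\wedge(y'\circ x')=(y\wedge y')\circ(x\wedge x'),\qquad (y\circ x)\vee(y'\circ x')=(y\vee y')\circ(x\vee x').$$

**3.1.2. Observation (restriction to an arrow).** For $f\colon e\to e'$ in $E$, let $E_f=(E_{e/})_{/f}$ be the ∞-category of factorizations of $f$. The projection $E_f\to E$ is a composite of a right fibration and a left fibration, so it is exponentiable [Lur, RV]. The pullback of $G$ to $E_f$ is therefore geometric, and it has the same lattices of lifts.

Thus, to study $L_f$, we may assume that $E$ has an initial object $\bot$ and a terminal object $\top$, and that $f$ is the arrow $\bot\to\top$. In that case any lift $m$ of an arrow $g\colon z\to z'$ extends to
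$$\widetilde m:=t(m)\circ m\circ s(m)\in L_f,$$
using the constant lifts of $\bot\to z$ and $z'\to\top$. The map $m\mapsto\widetilde m$ is a lattice homomorphism commuting with $s$ and $t$. It is invariant under homotopy of arrows in $I$, since the mapping space $E(\bot,\top)$ is contractible.

**3.1.3. Lemma.** *For every object $e$ of $E$ there is a lift $v_e$ of $\mathrm{id}_e$ with $s(v_e)\ne t(v_e)$.*

*Proof.* Apply Observation 3.1.2 with $f=\mathrm{id}_e$. If $s=t$ on $L_f$, then $s(m)=s(\widetilde m)=t(\widetilde m)=t(m)$ for every arrow $m$ of $I$. The level then defines a lattice homomorphism $I\to E\times\{0,1\}$. This contradicts Lemma 2.3.3 for $Z(S)=E\times S$. ∎

The next proposition is the heart of the proof. A homomorphism $L_f\to\{0,1\}$ may be pictured as reading off the level of a lift at some moment during $f$. We show that there are no moments other than the beginning and the end.

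**3.1.4. Proposition.** *For every arrow $f$ of $E$, the only homomorphisms of bounded lattices $\pi\colon L_f\to\{0,1\}$ are $s$ and $t$.*

*Proof.* Assume that $f$ is $\bot\to\top$, as in Observation 3.1.2. For each object $z$, choose $v_z$ as in Lemma 3.1.3 and put $c_z=\widetilde{v_z}\in L_f$. Call $z$ *late* if $\pi(c_z)=s(v_z)$ and *early* if $\pi(c_z)=t(v_z)$. Exactly one of these holds. A *factorization at $z$* is a composable pair of lifts $x$ of $\bot\to z$ and $y$ of $z\to\top$.

*Step 1. For factorizations at $z$, the value $\pi(y\circ x)$ depends only on $x$ if $z$ is late, and only on $y$ if $z$ is early.*

Let $\ell=t(x)=s(y)$, regarded as a constant lift of $\mathrm{id}_z$. Suppose first that $v_z$ goes from level $0$ to level $1$, so that $c_z=1\circ v_z\circ0$. By interchange,
$$(y\circ x)\vee c_z=1\circ(\ell\vee v_z)\circ x,\qquad (y\circ x)\wedge c_z=y\circ(\ell\wedge v_z)\circ0.$$
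If $z$ is late then $\pi(c_z)=0$, so $\pi(y\circ x)$ is the value of $\pi$ on the first expression, which does not involve $y$. If $z$ is early then $\pi(c_z)=1$, so it is the value on the second, which does not involve $x$. When $v_z$ goes from $1$ to $0$, exchange $\wedge$ with $\vee$ and $0$ with $1$.

*Step 2. If there is an arrow $z\to z'$ and $z'$ is early, then $z$ is early.*

Put $j=t(v_z)$. Both $c_z$ and the constant element $j\in L_f$ have factorizations at $z'$ whose second factor is the constant lift $j$. By Step 1, $\pi(c_z)=\pi(j)=j$.

*Step 3. Either $\bot$ is late or $\top$ is early.*

Suppose not. By Step 2 there is a functor $E\to[1]$ sending early objects to $0$ and late objects to $1$. It sends $f$ to the nonidentity arrow.

We lift the composite $I\to E\to[1]$ to the category $\Sigma\{0,1\}$ with two parallel arrows. To an arrow $m$ of $I$ lying over an arrow from an early object to a late one, assign the arrow labelled $\pi(\widetilde m)$. By Step 1, this label does not change when $m$ is postcomposed with an arrow over late objects or precomposed with an arrow over early objects. So we obtain a functor from the homotopy category of $I$ to $\Sigma\{0,1\}$.

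Since $\pi$ and $m\mapsto\widetilde m$ are lattice homomorphisms, the resulting map
$$I\longrightarrow E\times_{[1]}\Sigma\{0,1\}$$
is a homomorphism of bounded lattices over $E$. The two sections of the target differ over $f$. This contradicts Lemma 2.3.3 for $Z(S)=E\times_{[1]}\Sigma S$.

To finish, note that $m\in L_f$ and the constant element $s(m)$ have factorizations at $\bot$ with the same first factor. So if $\bot$ is late, Step 1 gives $\pi(m)=s(m)$. Dually, if $\top$ is early then $\pi=t$. ∎

### 3.2. The classification

**3.2.1. Proposition.** *There is a decomposition $E=E_+\sqcup E_-$ such that*
$$GX\cong(E_+\times X)\sqcup(E_-\times X^{\mathrm{op}})$$
*naturally in $X$. The ∞-category of geometric functors $\mathsf{Cat}_1\to\mathsf{Cat}_{1/E}$ is equivalent to the set of such decompositions.*

*Proof.* Let $f\colon e\to e'$ be an arrow of $E$. Elements of a distributive lattice are separated by homomorphisms to $\{0,1\}$, so Proposition 3.1.4 shows that $(s,t)\colon L_f\to\{0,1\}^2$ is injective. Its image contains $(0,0)$ and $(1,1)$. Composing $v_e$ with a constant lift of $f$ shows that it also contains $(0,1)$ or $(1,0)$.

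It cannot contain both. If it did, the corresponding lifts would satisfy $m\wedge m'=0$ and $m\vee m'=1$. The subobject of $[1]\times[1]$ defined by these two equations is $1\sqcup1$. Applying $G$, the corresponding subobject of $I\times_EI$ is $E\sqcup E$, which forces $m$ to be constant.

Call $f$ positive if the image contains $(0,1)$, and negative otherwise. Composing $v_e$ and $v_{e'}$ with constant lifts shows that $f$, $\mathrm{id}_e$ and $\mathrm{id}_{e'}$ have the same sign. This defines the decomposition of $E$, and we may treat the two parts separately.

If every arrow is positive, the level defines a functor $I\to E\times[1]$ over $E$. It is bijective on lifts of objects and on lifts of arrows, so it is an isomorphism of lattice objects. Hence $G[k]\cong E\times[k]$ naturally, and $G\cong E\times-$ by Observation 2.2.3. If every arrow is negative, apply this to $X\mapsto G(X^{\mathrm{op}})$.

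Finally, a natural transformation between two such functors is determined by its component at $[1]$, which is a map over $E$ preserving both sections. Such a map exists only if the decompositions agree, and it is then the identity. ∎

**3.2.2. Theorem.** *Every geometric functor $\mathsf{Cat}_{1/B}\to\mathsf{Cat}_{1/E}$ has the form*
$$X\longmapsto p_+^*X\ \sqcup\ p_-^*(X^{\mathrm{op}})$$
*for a decomposition $E=E_+\sqcup E_-$ and exponentiable functors $p_+\colon E_+\to B$ and $p_-\colon E_-\to B^{\mathrm{op}}$. The ∞-category of geometric functors is equivalent to the space of such data.*

*Proof.* By Lemma 2.2.2, a geometric functor corresponds to a pair $(G,s)$ with $G$ geometric. By Proposition 3.2.1, such pairs form the space of decompositions of $E$ equipped with a section of
$$(E_+\times B)\sqcup(E_-\times B^{\mathrm{op}})\to E.$$
A section is a pair of functors $(p_+,p_-)$, and the associated left exact functor is the displayed one. It preserves colimits if and only if $p_+$ and $p_-$ are exponentiable. ∎

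**3.2.3. Corollary.** *There is an equivalence $\mathsf{Cat}_{1/B}\simeq\mathsf{Cat}_{1/E}$ if and only if $B$ is obtained from $E$ by replacing some connected components with their opposites.*

*Proof.* Sufficiency is clear. Conversely, Theorem 3.2.2 writes an equivalence as pullback along a functor $p\colon E_+\sqcup E_-^{\mathrm{op}}\to B$, followed by an equivalence. The left adjoint of $p^*$ is composition with $p$. It is then an equivalence, so it preserves the terminal object, and $p$ is an equivalence. ∎

**3.2.4. Example (failure for strict categories).** The ordinary category of small categories has a second closed monoidal structure, the "funny" tensor product $\square$ [FLK]. The category $[1]\square X$ lies over $[1]$ with both fibers $X$, and its set of arrows from $(0,x)$ to $(1,y)$ is $\coprod_c X(x,c)\times X(c,y)$. So $X\mapsto[1]\square X$ preserves limits and colimits as a functor to categories over $[1]$. Its interval is the noncommuting square. Here the lattice of lifts of $0\to1$ is a four-element chain, and Proposition 3.1.4 fails.

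## 4. Geometric endofunctors

We now allow any $n\le\omega$ and argue by passing to hom-categories. The two lemmas of §4.1 serve both here and in §5.

### 4.1. Two lemmas on gaunt categories

**4.1.1. Lemma.** *Let $L$ be a bounded lattice object in gaunt categories whose only objects are its bounds $0\neq1$. Either $L\cong[1]$ as a category, or there is no 1-cell between $0$ and $1$.*

*Proof.* This is an Eckmann–Hilton argument. After passing to the dual lattice if necessary, suppose that $u\colon0\to1$ is a 1-cell. For a cell $m$ of $L(i,j)$, of any dimension, the pair $(m,u)$ factors in $L\times L$ in two ways:
$$(\mathrm{id}_j,u)\circ(m,\mathrm{id}_0)=(m,\mathrm{id}_1)\circ(\mathrm{id}_i,u).$$
Applying $\wedge$ gives $m=\mathrm{id}_0$ when $(i,j)=(0,0)$, and $m=u$ when $(i,j)=(0,1)$. Applying $\vee$ gives $m=\mathrm{id}_1$ when $(i,j)=(1,1)$. A 1-cell $1\to0$ would now be inverse to $u$, contradicting gauntness. ∎

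**4.1.2. Lemma.** *Let $E$ be gaunt, let $G,H\colon\mathsf{Cat}_n\to\mathsf{Cat}_{n/E}$ be geometric, and let $0\le k<n$. Restriction is a bijection from natural transformations $G\Rightarrow H$ on $\Theta_{k+1}$ to those natural transformations $G\Sigma\Rightarrow H\Sigma$ on $\Theta_k$ that preserve the two endpoint sections. It preserves and reflects invertibility.*

*Proof.* All values of $G$ and $H$ on $\Theta_{k+1}$ are gaunt. Let $\alpha\colon G\Sigma\Rightarrow H\Sigma$ preserve the endpoints. For $\theta=\Sigma Y_1\vee\dots\vee\Sigma Y_r$, the category $G\theta$ is glued from the $G\Sigma Y_i$. So there is a unique $\alpha_\theta$ compatible with the $\iota_i$, and it is invertible if $\alpha$ is. Naturality for maps to or from the terminal object is clear.

A map $\Sigma Y\to\Sigma Y'$ is either constant or a suspension, so $\alpha$ is natural for all such maps. This applies to each $\rho_j\iota_i$. The $G\iota_i$ are jointly epic, so $\alpha$ is natural for the $\rho_j$.

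For a general $\varphi\colon\theta\to\theta'$, precompose the naturality square with $G\iota_i$ and postcompose it with $H\rho_j$. The result is the naturality square of $\rho_j\varphi\iota_i$, which commutes. Since the $G\iota_i$ are jointly epic and the $H\rho_j$ are jointly monic, the original square commutes. ∎

### 4.2. The classification

**4.2.1. Definition (signs of an endofunctor).** Let $G$ be a geometric endofunctor of $\mathsf{Cat}_n$, with $n\ge1$. Its interval $I$ has two objects, by Lemma 2.3.2. If no 1-cell joined them, the level would be a lattice homomorphism $I\to\{0,1\}$, contradicting Lemma 2.3.3. So $I\cong[1]$ by Lemma 4.1.1. Put $\sigma_1(G)=+$ if the arrow of $I$ goes from level $0$ to level $1$, and $\sigma_1(G)=-$ otherwise.

The map $G\Sigma Y\to I$ has terminal fibers, because $G$ is left exact. Hence $G\Sigma Y\cong\Sigma G'Y$, with the endpoints exchanged if $\sigma_1(G)=-$. By Recall 2.1.2, $G'$ is a geometric endofunctor of $\mathsf{Cat}_{n-1}$. Define $\sigma_{k+1}(G)=\sigma_k(G')$ recursively. The signs of the duality $D_\sigma$ are the entries of $\sigma$.

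**4.2.2. Proposition.** *Let $G,H$ be geometric endofunctors of $\mathsf{Cat}_n$ and let $k\le n$ be finite. If their first $k$ signs agree, there is exactly one natural transformation $G\Rightarrow H$ on $\Theta_k$, and it is invertible. Otherwise there is none.*

*Proof.* We induct on $k$, for all $n$ at once. For $k=0$, both functors preserve the terminal object. By Lemma 4.1.2, transformations on $\Theta_{k+1}$ correspond to endpoint-preserving transformations $G\Sigma\Rightarrow H\Sigma$ on $\Theta_k$. The component at the terminal object exists only if $\sigma_1(G)=\sigma_1(H)$. In that case such transformations are the same as transformations $G'\Rightarrow H'$ on $\Theta_k$, and the inductive hypothesis applies. ∎

**4.2.3. Theorem.** *For $0\le n\le\omega$, the ∞-category of geometric endofunctors of $\mathsf{Cat}_n$ is equivalent to the set of dualities.*

*Proof.* Combine Proposition 4.2.2 with Observation 2.2.3. When $n=\omega$, the transformations on the various $\Theta_k$ are compatible by their uniqueness. ∎

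In particular, every natural transformation between geometric endofunctors is invertible, and parallel ones are equal.

## 5. Left exact cylinders

In §5.1 we attach to each noncartesian cylinder a sign and a *derived* cylinder, one dimension lower. In §5.2 we prove that the derived cylinder is again noncartesian, so the process never stops. This is impossible in finite dimension. In §5.3 we show that in dimension $\omega$ every sequence of signs occurs.

### 5.1. The derived cylinder

**5.1.1. Definition.** Let $n\geq1$. A *left exact cylinder* on $\mathsf{Cat}_n$ is a geometric functor $G\colon\mathsf{Cat}_n\to\mathsf{Cat}_{n/[1]}$ whose two fibers are isomorphic to the identity. It is *cartesian* if it is isomorphic to $[1]\times-$.

The identifications of the fibers are unique, by Theorem 4.2.3. We write $M_X(x,y)$ for the bimodule of $GX$. An object $c\colon1\to X$ gives a 1-cell $t_c\in M_X(c,c)$, the image of the arrow of $G1=[1]$. We use the same name for a cell of $X$ and its copies in the two fibers. Let $u$ be the arrow of $X=[1]$, and put
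$$M:=M_{[1]}(0,1),\qquad a:=u\circ t_0,\qquad b:=t_1\circ u.$$
Thus $a$ and $b$ are the two ways around the square $I=G[1]$.

**5.1.2. Lemma.** *We have $M_{[1]}(1,0)=\emptyset$ and $M_{[1]}(0,0)=M_{[1]}(1,1)=1$. Either $M=1$, or $M\cong[1]$ with objects $a$ and $b$.*

*Proof.* Apply Recall 2.1.3 to the pushout $G[2]=I\sqcup_{G1}I$. The modules along which we extend are representable or empty. So at $(i,j)$ the three extended bimodules are as follows.

- The first copy of $I$ gives $M_{[1]}(i,\min(j,1))$ if $i\le1$, and $\emptyset$ otherwise.
- The second copy gives $M_{[1]}(\max(i,1)-1,\,j-1)$ if $j\ge1$, and $\emptyset$ otherwise.
- The common part $G1$ gives $1$ if $i\le1\le j$, and $\emptyset$ otherwise.

Let $\delta\colon[1]\to[2]$ be the long edge. It maps $M_{[1]}(1,0)$ to $M_{[2]}(2,0)=\emptyset$, which proves the first claim. It maps $M_{[1]}(0,0)$ to $M_{[2]}(0,0)$, which comes entirely from the first copy. Applying the degeneracy that collapses this copy shows that the identity of $M_{[1]}(0,0)$ is constant. The case of $M_{[1]}(1,1)$ is symmetric.

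Next, $\delta$ maps $M$ to $M_{[2]}(0,2)=M\sqcup_1M$. Let $m$ be an object of $M$. If $\delta m$ comes from the first copy, collapsing that copy gives $m=a$. If it comes from the second, we get $m=b$.

The lattice operations of $I$ restrict to $M$. For any cell $m$ of $M$, interchange gives
$$m\wedge a=(\mathrm{id}\wedge u)\circ(m\wedge t_0)=a,\qquad m\vee b=(m\vee t_1)\circ(\mathrm{id}\vee u)=b.$$
So $M$ is a bounded lattice with bounds $a$ and $b$. If $a=b$ then $M=1$.

If $a\ne b$, then by Lemma 4.1.1 it remains to exclude the case where no 1-cell of $M$ joins them. In that case there is a functor $I\to\Sigma\{0,1\}$ over $[1]$ that sends $t_0$ and the component of $a$ to the arrow $0$, and sends $t_1$ and the component of $b$ to the arrow $1$. The 1-cells of $I$ over the arrow of $[1]$ form the chain $t_0<a<b<t_1$, so this functor is a lattice homomorphism. This contradicts Lemma 2.3.3 for $Z(S)=\Sigma S$. ∎

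**5.1.3. Observation (cylinders on suspensions).** Given a cospan $Y_1\to W\leftarrow Y_0$ in $\mathsf{Cat}_{n-1}$, consider the collage with fibers $\Sigma Y_0$ and $\Sigma Y_1$ whose bimodule takes the values $\emptyset,1,1,W$ at $(1,0),(0,0),(1,1),(0,1)$. The two legs of the cospan give the actions. By Recall 2.1.3, this defines a fully faithful left adjoint $Q$ from cospans to categories under $[1]\sqcup[1]$. Its right adjoint sends a category $T$ with arrows $x_0\to x_1$ and $y_0\to y_1$ to the cospan
$$T(x_1,y_1)\to T(x_0,y_1)\leftarrow T(x_0,y_0).$$

Now $G\Sigma Y$ maps to $I$, and its pullback along either section of $I$ is $G1$. By Lemma 5.1.2, it follows that
$$G\Sigma Y\cong Q\bigl(Y\xrightarrow{\ \alpha\ }G'Y\xleftarrow{\ \beta\ }Y\bigr),\qquad G'Y:=M_{\Sigma Y}(0,1),$$
where $\alpha$ lies over $a\in M$ and $\beta$ lies over $b$. The functor $G'\colon\mathsf{Cat}_{n-1}\to\mathsf{Cat}_{n-1/M}$ is left exact, because $G\Sigma$ and hom-categories preserve pullbacks. It preserves colimits, because $G\Sigma$ does so under $[1]\sqcup[1]$ and $Q$ reflects them. So $G'$ is geometric.

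**5.1.4. Proposition.** *If $M=1$, then $G$ is cartesian. Otherwise $n\ge2$, the functor $G'$ is a left exact cylinder on $\mathsf{Cat}_{n-1}$, and $\alpha$ and $\beta$ are the inclusions of its fibers.*

*Proof.* If $M=1$, then $\alpha$ and $\beta$ are transformations between geometric endofunctors. By Theorem 4.2.3 they are equal and invertible. So $G\Sigma Y\cong Q(Y=Y=Y)\cong[1]\times\Sigma Y$, naturally in $Y$. Lemma 4.1.2 and Observation 2.2.3 show that $G$ is cartesian.

Otherwise $M\cong[1]$, by a unique isomorphism, and $n\geq2$ because $M\in\mathsf{Cat}_{n-1}$. The fibers of $G'$ over $a$ and $b$ are geometric endofunctors. By Theorem 4.2.3, $\alpha$ and $\beta$ identify them with the identity. ∎

**5.1.5. Definition (signs and conjugates).** For noncartesian $G$, we call $G'$ the *derived cylinder*. Put $\varepsilon(G)=+$ if the arrow of $M$ goes from $a$ to $b$, and $\varepsilon(G)=-$ otherwise.

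The *conjugate* of a left exact cylinder $G$ by $\sigma$ is $G^\sigma=D_\sigma GD_\sigma$, regarded as lying over $D_\sigma[1]\cong[1]$. It is a left exact cylinder, and it is cartesian exactly when $G$ is. Reversing 1-cells exchanges $a$ and $b$, while reversing 2-cells reverses the arrow between them. On hom-categories, $D_\sigma$ acts as $D_{\sigma'}$. So for noncartesian $G$,
$$\varepsilon(G^\sigma)=\sigma_1\sigma_2\,\varepsilon(G),\qquad (G^\sigma)'\cong(G')^{\sigma'}.$$

### 5.2. Laxness cannot be truncated

**5.2.1. Proposition.** *If a left exact cylinder $G$ is not cartesian, then neither is $G'$.*

*Proof.* After conjugating, we may assume that $\varepsilon(G)=+$. Then $I$ contains a 2-cell $a\Rightarrow b$ and no 2-cell $b\Rightarrow a$. For a 1-cell $w\colon c\to c'$ of a gaunt category $X$, the image of this 2-cell is a 2-cell $wt_c\Rightarrow t_{c'}w$ in $GX$. Supposing that $G'$ is cartesian, we will construct a 2-cell $b\Rightarrow a$.

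Let $P$ be the locally posetal 2-category with objects $0,1,2,3$, trivial endomorphisms, and remaining nonempty hom-posets
$$P(0,1)=\{p\},\qquad P(1,2)=\{w\},\qquad P(2,3)=\{q'\},$$
$$P(0,2)=\{wp<p'\},\qquad P(1,3)=\{q<q'w\},\qquad P(0,3)=\{qp<q'wp<q'p'\}.$$
In $GP$ there is a composite 2-cell
$$\zeta\colon\quad q\,t_1\,p\ \Rightarrow\ q'w\,t_1\,p\ \Rightarrow\ q'\,t_2\,wp\ \Rightarrow\ q'\,t_2\,p'.$$

Let $C=\Sigma[1]$ be the free-living 2-cell $y_0\Rightarrow y_1$. Define two functors $\varphi_0,\varphi_1\colon P\to C$. Both send $p$ and $q'$ to identities, $q$ to $y_0$, and $p'$ to $y_1$, while $\varphi_i(w)=y_i$. The 2-cells $G\varphi_0(\zeta)$ and $G\varphi_1(\zeta)$ both go from $y_0t_0$ to $t_1y_1$. They are thus parallel arrows of $M_C(0,1)=G'[1]$. Since $G'$ is cartesian, this category is the poset $[1]\times[1]$, so the two arrows are equal.

As $G$ is left exact, $\zeta$ lies in $GP'\subset GP$, where $P'\subset P$ is the equalizer of $\varphi_0$ and $\varphi_1$. The nonidentity 1-cells of $P'$ are $p,q,p',q',qp$ and $q'p'$. In particular, no 1-cell of $P'$ joins the objects $1$ and $2$. So there is a functor $h\colon P'\to[1]$ sending the objects $0,2$ to $0$ and the objects $1,3$ to $1$.

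Now $Gh$ sends the source $qt_1p$ of $\zeta$ to $t_1u=b$, and its target $q't_2p'$ to $ut_0=a$. So $Gh(\zeta)$ is a 2-cell $b\Rightarrow a$, a contradiction. ∎

A noncartesian left exact cylinder on $\mathsf{Cat}_\omega$ therefore has an infinite sequence of signs, defined by $\varepsilon_1(G)=\varepsilon(G)$ and $\varepsilon_{k+1}(G)=\varepsilon_k(G')$.

**5.2.2. Proposition.** *Two noncartesian left exact cylinders on $\mathsf{Cat}_\omega$ are isomorphic if and only if they have the same signs. The isomorphism is then unique.*

*Proof.* We show by induction on $k$ that if the first $k$ signs of $G$ and $H$ agree, there is exactly one transformation $G\Rightarrow H$ on $\Theta_k$, that it is invertible, and that otherwise there is none. The case $k=0$ is trivial.

By Lemma 4.1.2 and the full faithfulness of $Q$, transformations on $\Theta_{k+1}$ correspond to natural maps between the cospans of Observation 5.1.3, for $Y\in\Theta_k$. The components on the two feet of the cospans are identities, by Proposition 4.2.2. At $Y=1$ we obtain a map between the two categories $M$ that preserves $a$ and $b$. This exists only if $\varepsilon(G)=\varepsilon(H)$.

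When the signs agree, a map of cospans gives a transformation $G'\Rightarrow H'$ over $[1]$ on $\Theta_k$. Conversely, any such transformation is the identity on both fibers, again by Proposition 4.2.2, so it is a map of cospans. The inductive hypothesis now applies to $G'$ and $H'$. Observation 2.2.3 completes the proof. ∎

### 5.3. The Gray cylinder

**5.3.1. Recall (Gray cylinder and cones).** The Gray cylinder $X\mapsto X\otimes[1]$ is a colimit-preserving endofunctor of $\mathsf{Cat}_\omega$ [Lou24, Cam]. It lies over $1\otimes[1]=[1]$ with both fibers $X$, and $[1]\otimes[1]$ is the square filled by a noninvertible 2-cell.

Collapsing one end or the other gives the Gray cones $1\mathbin{\overset{co}{\star}}X$ and $X\star1$. Collapsing both gives $\Sigma X$. The cones are left adjoints into pointed categories, and their right adjoints are the lax slices $Z_{z/\!/}$ and $Z_{/\!/z}$. We use two theorems of Loubaton.

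1. The collapse maps induce a natural equivalence
$$X\otimes[1]\ \simeq\ (1\mathbin{\overset{co}{\star}}X)\times_{\Sigma X}(X\star1)$$
[Lou24, §2.3].
2. The cones are the lax slices of the suspension: there are natural equivalences $1\mathbin{\overset{co}{\star}}X\simeq(\Sigma X)_{0/\!/}$ and, dually, $X\star1\simeq(\Sigma X)_{/\!/1}$ [Lou23, §5.2.3].

**5.3.2. Theorem.** *For finite $n$, every left exact cylinder on $\mathsf{Cat}_n$ is cartesian. On $\mathsf{Cat}_\omega$, the left exact cylinders are the cartesian cylinder and the conjugates of the Gray cylinder by dualities.*

*Proof.* Let $n$ be finite. By Proposition 5.2.1, the iterated derived cylinders of a noncartesian cylinder are noncartesian. After $n-1$ steps we would reach a noncartesian left exact cylinder on $\mathsf{Cat}_1$, which Proposition 5.1.4 excludes.

Now let $n=\omega$, and let $G$ be the Gray cylinder. Suspension preserves pullbacks, and so do the lax slices, being right adjoints. By Recall 5.3.1, both cones and hence $G$ preserve pullbacks. As a functor to $\mathsf{Cat}_{\omega/[1]}$, it also preserves the terminal object and all colimits. So $G$ is a left exact cylinder. It is not cartesian, because $G[1]$ has a noninvertible 2-cell.

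By Definition 5.1.5, the signs of its conjugates are
$$\varepsilon_k(G^\sigma)=\sigma_k\sigma_{k+1}\,\varepsilon_k(G).$$
Given any sequence of signs, we can choose $\sigma_1=+$ and solve these equations recursively for $\sigma$. By Proposition 5.2.2, every noncartesian left exact cylinder is therefore isomorphic to some $G^\sigma$. ∎

**5.3.3. Corollary.** *Up to isomorphism, the noncartesian left exact cylinders on $\mathsf{Cat}_\omega$ are in bijection with the sequences in $\{\pm\}^\omega$. The only nontrivial duality that fixes the Gray cylinder under conjugation is the one reversing cells in every dimension.*

*Proof.* The first claim follows from Proposition 5.2.2 and the preceding proof. For the second, $G^\sigma\cong G$ if and only if $\sigma_k\sigma_{k+1}=+$ for all $k$. ∎
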